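\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\T}{\mathrm T}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Cat}{\mathsf G}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arccot}{arccot}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

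\begin{document}

\title[Novelli--Pak--Stoyanovskii running time]{The running time of the
Novelli--Pak--Stoyanovskii algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the Novelli--Pak--Stoyanovskii algorithm on an
arbitrary partition of $n$ up to an error $O(n\log^3n)$. We show that this is
asymptotically the running time on almost every input for almost every sorting
order. As an application we disprove the conjecture of Krattenthaler and
M\"uller that the average case is asymptotically half of the worst case.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

Novelli, Pak and Stoyanovskii \cite{NPS} proved the hook-length formula
\cite{FRT} by means of a two-dimensional insertion sort. Their algorithm turns
a uniformly random filling of a partition $\lambda$ of $n$ into a uniformly
random standard Young tableau. The average number of exchanges that it performs
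is called its complexity, and is denoted by $C(\lambda)$. The cells may also be
sorted in the order given by any standard Young tableau $U$, which leads to a
complexity $C(U)$. The Complexity Theorem of Neumann and Sulzgruber \cite{NS}
says that $C(U)=C(V)$ if the outputs for $U$ and $V$ have the same
distribution. In particular, sorting by rows and sorting by columns cost the
same on average, as Krattenthaler and M\"uller had predicted.

This theorem leaves open how large the common value is, whether it reflects the
cost of an individual input, and what happens when the output distributions
differ. Later work has addressed the first question. Sulzgruber \cite{Su} wrote
$C(\lambda)$ as an average over standard Young tableaux. Schneider and
Sulzgruber \cite{SS} found the worst case complexity of every shape, the
complexity of shapes with two rows, and the leading term for shapes that
converge under an imbalanced scaling. Under the balanced scaling, where both
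axes are divided by $\sqrt n$, they obtained the order of magnitude $n^{3/2}$
but not the leading coefficient. In this regime a further conjecture of
Krattenthaler and M\"uller remained open, namely that the average case is
asymptotically half of the worst case.

We define an integral $\CC(\omega_\lambda)$ in terms of the boundary
$\omega_\lambda$ of the diagram and prove that
\[
C(\lambda)=\CC(\omega_\lambda)+O(n\log^3n)
\]
with an absolute constant and no assumption on the shape. The main term is at
least of order $n^{3/2}$. We also prove a Gaussian tail bound for the running
time. It shows that, for all but a proportion $e^{-c\sqrt n}$ of the orders,
all but a proportion $e^{-c\sqrt n}$ of the inputs take
$(1\pm\varepsilon)\CC(\omega_\lambda)$ steps. Here nothing is assumed about the
output distributions. For every order without exception we obtain
$C(U)\le2C(\lambda)$. Finally we evaluate the integral for squares and for
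staircases. The ratio of the average case to the worst case tends to
\[
\frac{1-4\log2}{3}+\frac{12\Cat-2}{3\pi}=0.3631\ldots
\qquad\text{and}\qquad
\frac{2+7\zeta(3)}{\pi^2}-\frac12=0.5551\ldots
\]
respectively, where $\Cat$ is Catalan's constant. Thus the conjecture fails in
both directions.

The integral is built from Biane's limit shape of random tableaux \cite{Bi98}.
For this limit shape and the global fluctuations around it see also
\cite{PR,BBFM,Ra}. Romik \cite{Ro} used a limit shape in a similar way to count
the steps of the Robinson--Schensted algorithm. We need an error bound that is
polylogarithmic and uniform in $\lambda$. We prove it by the method of
characteristics, which was applied to Dyson Brownian motion by Huang and Landon
\cite{HL} and to nonintersecting Poisson walks by Huang \cite{Hu}.

Section~\ref{sec.alg} describes the algorithm and splits off a martingale from
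its running time. Section~\ref{sec.conj} presents the conjecture together with
some elementary bounds. Concentration is proved in Section~\ref{sec.conc}, the
quantitative limit shape theorem in Section~\ref{sec.shape}, and the asymptotic
formula in Section~\ref{sec.main}. Section~\ref{sec.ex} contains the
counterexamples, and Section~\ref{sec.rem} two small examples and a question.

\section{The algorithm and its drop cells}\label{sec.alg}

This section fixes the notation and describes the law of the cell at which an
entry comes to rest.

Throughout, $\lambda$ is a partition of $n\ge2$, identified with its Young
diagram in English convention. Implied constants are absolute unless stated
otherwise. A cell $x=(i,j)$ has \textbf{arm} $a(x)=\lambda_i-j$, \textbf{leg}
$l(x)=\lambda'_j-i$, \textbf{hook length} $h(x)=a(x)+l(x)+1$, \textbf{height}
$h'(x)=i+j-2$ and \textbf{content} $c(x)=j-i$. It is a \textbf{corner} if
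$h(x)=1$. We put
\[
D=\max_{x\in\lambda}h'(x),\qquad
S(\lambda)=\sum_{x\in\lambda}h'(x)=\sum_{x\in\lambda}\big(a(x)+l(x)\big).
\]
Let $\T(\lambda)$ be the set of bijections $\lambda\to\{1,\dots,n\}$, let
$\SYT(\lambda)$ be the set of those that increase along rows and columns, and
let $f_\lambda=|\SYT(\lambda)|$.

\begin{defn}[Novelli--Pak--Stoyanovskii algorithm]
Let $U\in\SYT(\lambda)$, called the \textbf{order}, and $T\in\T(\lambda)$.
Visit the cells in decreasing order of $U$. The entry of the visited cell
\textbf{drops}: as long as it has a smaller right or lower neighbour, it is
exchanged with the smallest such neighbour. We write
$\varphi_U(T)\in\SYT(\lambda)$ for the output and $r_U(T)$ for the number of
exchanges. The \textbf{complexity} $C(U)$ is the average of $r_U$ over
$\T(\lambda)$.
\end{defn}

Let $z_U(W)=|\varphi_U^{-1}(W)|$. We say that $U$ has \textbf{uniform output}
if $z_U(W)$ does not depend on $W\in\SYT(\lambda)$. The column-wise order has
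uniform output by \cite{NPS}, and so has the row-wise order by conjugation. We
write $C(\lambda)$ for the complexity of the column-wise order.

Now fix any order $U$, let $T$ be uniformly random and put $W=\varphi_U(T)$.
Let $\lambda^{(k)}=W^{-1}(\{1,\dots,k\})$, let $X_k$ be the cell in which the
drop of the entry $k$ ends, and let $\FF_k$ be the $\sigma$-field generated by
$T^{-1}(1),\dots,T^{-1}(k)$. The next lemma is a conditional form of the
formula for the drop function in \cite{NS,Su}. Its proof uses the idea of
Sulzgruber's Invariance Lemma \cite{Su}.

\begin{lem}[Drop cells]\label{lem.drop}
The cell $X_k$ and the diagram $\lambda^{(k)}$ are $\FF_k$-measurable. Given
$\FF_{k-1}$, the cell $X_k$ is uniformly distributed on
$\lambda\setminus\lambda^{(k-1)}$.
\end{lem}

\begin{proof}
Replace each of $k,\dots,n$ by the symbol $\infty$ and run the algorithm,
without ever exchanging two copies of $\infty$. This modified run is determined
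by $\FF_{k-1}$. After every drop its tableau is the true tableau with the same
replacement. Indeed, both runs act alike while the dropping entry has a right
or lower neighbour less than $k$. Once it has none, the modified drop stops.
All other entries weakly below and to the right of it are then at least $k$,
because these cells are already sorted. So the rest of the true drop can only
permute entries that are at least $k$.

A copy of $\infty$ never moves after its own drop, since a dropping entry only
displaces smaller entries. The final positions of the copies form
$\lambda\setminus\lambda^{(k-1)}$. Hence the map that sends the initial cell of
a copy to the end of its drop is an $\FF_{k-1}$-measurable bijection onto
$\lambda\setminus\lambda^{(k-1)}$. The entry $k$ stops as soon as it has no
right or lower neighbour less than $k$, so this bijection sends $T^{-1}(k)$ to
$X_k$. Given $\FF_{k-1}$, the cell $T^{-1}(k)$ is uniform on the domain of the
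bijection.
\end{proof}

Let $H_m$ be the $m$-th harmonic number, and define
\begin{equation}\label{eq.Phi}
\Phi(W)=\sum_{k=1}^n\frac{S(\lambda)-S(\lambda^{(k-1)})}{n-k+1}
=\sum_{x\in\lambda}h'(x)\big(H_n-H_{n-W(x)}\big).
\end{equation}
The $k$-th term of the first sum is the mean height of
$\lambda\setminus\lambda^{(k-1)}$, so $0\le\Phi\le nD$.

\begin{prop}\label{prop.mart}
For every order $U$ and every $s\ge0$ we have
\begin{gather}
C(U)=\E\,\Phi(W)-S(\lambda),\label{eq.mean}\\
\PP\big(|r_U(T)-\Phi(W)+S(\lambda)|\ge sD\sqrt n\big)\le2e^{-2s^2}.
\label{eq.azuma}
\end{gather}
\end{prop}

\begin{proof}
Each exchange raises the height of the dropping entry by one, so
$r_U(T)=\sum_kh'(X_k)-S(\lambda)$. By Lemma~\ref{lem.drop},
\[
r_U(T)-\Phi(W)+S(\lambda)=\sum_{k=1}^n\big(h'(X_k)-\E[h'(X_k)\mid\FF_{k-1}]\big).
\]
The summands are martingale differences, and each lies in a predictable
interval of length $D$. Take expectations, and apply the Azuma--Hoeffding
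inequality.
\end{proof}

Identity \eqref{eq.mean} contains the Complexity Theorem of \cite{NS}, and for
the column-wise order it is the complexity formula of \cite{Su}. In particular
$C(U)=C(\lambda)$ whenever $U$ has uniform output. The lemma also gives a bound
for all orders.

\begin{prop}\label{prop.upper}
Every $U\in\SYT(\lambda)$ satisfies $C(U)\le S(\lambda)/2$.
\end{prop}

\begin{proof}
Write $X_k=(i,j)$ and $W^{-1}(k)=(i',j')$. The exchanges of $k$ with larger
entries take place after its drop and move it up or to the left. Exactly $j-j'$
of them are horizontal. As $i'\le i$, we have
$j'=\lambda^{(k-1)}_{i'}+1\ge\lambda^{(k-1)}_i+1$. Given $\FF_{k-1}$ and $i$,
the index $j$ is uniform on $\{\lambda_i^{(k-1)}+1,\dots,\lambda_i\}$. Therefore
\[
\E(j-j')\le\E\big(j-\lambda^{(k-1)}_i-1\big)=\E(\lambda_i-j).
\]
Adding $\E(j-j')$ gives $2\,\E(j-j')\le\E(\lambda_i-j')\le\E\,a(W^{-1}(k))$.
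Summing over $k$, we see that the expected number of horizontal exchanges is at
most $\frac12\sum_xa(x)$. By conjugation, the expected number of vertical
exchanges is at most $\frac12\sum_xl(x)$.
\end{proof}

\section{The worst case and the conjecture of Krattenthaler and M\"uller}
\label{sec.conj}

In this section we state the conjecture and show that a counterexample must
contain a square of side comparable to $\sqrt n$.

Let $C_{\max}(\lambda)$ be the maximum of $r_U(T)$ over $T\in\T(\lambda)$,
where $U$ is the column-wise order. The following is \cite[Conjecture~2]{SS}.

\begin{conj}[\textsc{Krattenthaler, M\"uller}]\label{conj}
Along any sequence of partitions that approaches a limit curve after rescaling,
$C(\lambda)/C_{\max}(\lambda)\to1/2$.
\end{conj}

We use two results of Schneider and Sulzgruber \cite{SS}. The first is that
$C_{\max}(\lambda)$ equals the sum over $x\in\lambda$ of the maximum of
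$h'(y)-h'(x)$, where $y\in\lambda$ is weakly below and weakly to the right of
$x$. It implies
\begin{equation}\label{eq.worst}
\sum_{x\in\lambda}\max\{a(x),l(x)\}\le C_{\max}(\lambda)\le S(\lambda).
\end{equation}
The second is the lower bound
\begin{equation}\label{eq.lower}
C(\lambda)\ge\sum_{x\in\lambda}\frac1{h(x)}\sum_{v=-l(x)}^{a(x)}|v|
=\frac{S(\lambda)}2-\sum_{x\in\lambda}\frac{a(x)l(x)}{h(x)}.
\end{equation}
It holds because the hook function in the bijection of \cite{NPS} starts at
zero, its value at $x$ ends up uniform on $\{-l(x),\dots,a(x)\}$, and each drop
increases the sum of its absolute values by at most the length of the drop.

\begin{cor}\label{cor.bounds}
For every $U\in\SYT(\lambda)$ we have $C(U)\le2C(\lambda)$. Furthermore,
\begin{equation}\label{eq.size}
C(\lambda)\ge n^{3/2}/24\qquad\text{and}\qquad D\sqrt n\le14\,n^{-1/4}C(\lambda).
\end{equation}
If $\delta$ is the side of the Durfee square of $\lambda$, then
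$|C(\lambda)-\frac12C_{\max}(\lambda)|\le2\delta n$. Hence
$C(\lambda)/C_{\max}(\lambda)\to1/2$ along every sequence with
$\delta=o(\sqrt n)$.
\end{cor}

\begin{proof}
Since $al/h\le(a+l)/4$, the bound \eqref{eq.lower} gives
$C(\lambda)\ge S(\lambda)/4$. The first claim follows from
Proposition~\ref{prop.upper}. At most $m^2$ cells have height less than $m$,
and the choice $m=\lfloor\sqrt{n/2}\rfloor$ yields $S(\lambda)\ge n^{3/2}/6$.
All heights from $0$ to $D$ occur, so $S(\lambda)\ge D^2/2$. These inequalities
give \eqref{eq.size}.

By \eqref{eq.worst}, \eqref{eq.lower} and Proposition~\ref{prop.upper} we have
$|C(\lambda)-\frac12C_{\max}(\lambda)|\le\sum_x\min\{a(x),l(x)\}$. In each of
the first $\delta$ columns the arms add up to at most $n$, and all other cells
have leg less than $\delta$.
\end{proof}

The last statement extends the case of Conjecture~\ref{conj} that was proved in
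\cite{SS}, as it requires no limit curve.

\section{Typical inputs and typical orders}\label{sec.conc}

In this section we show that $\Phi$ is concentrated on $\SYT(\lambda)$. We do
so by comparing it with a Lipschitz function of independent random variables.

Let $W\in\SYT(\lambda)$ be uniform, and let $\xi_1<\dots<\xi_n$ be the ordered
values of $n$ independent uniform points of $[0,1]$, independent of $W$. Then
$P(x)=\xi_{W(x)}$ is a uniform point of the polytope of increasing maps
$\lambda\to[0,1]$. This is the \textbf{Poissonised tableau} of \cite{GR}. Put
\[
\lambda(t)=\{x\in\lambda:P(x)\le t\},\qquad Y(x)=-\log(1-P(x)),\qquad
\Psi=\sum_{x\in\lambda}h'(x)Y(x).
\]
The $k$-th smallest of $n$ independent standard exponential variables has mean
$H_n-H_{n-k}$. Hence $\E[\Psi\mid W]=\Phi(W)$, and \eqref{eq.mean} becomes
\begin{equation}\label{eq.Psi}
C(\lambda)+S(\lambda)=\E\Psi
=\int_0^1\E\big[S(\lambda)-S(\lambda(t))\big]\,\frac{dt}{1-t}.
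\end{equation}

For a content $d$ of $\lambda$, let $e_d=(p,q)$ be the last cell of content
$d$. Its diagonal has $m_d=\min\{p,q\}$ cells. Let
$R_d=\{1,\dots,p\}\times\{1,\dots,q\}$. A cell $x=(i,j)$ lies in $R_d$ if and
only if
\begin{equation}\label{eq.rim}
j-\lambda'_j\le d\le\lambda_i-i,
\end{equation}
that is, for exactly $h(x)$ values of $d$. For $A:\lambda\to[0,\infty)$ and
$1\le k\le m_d$, let $L_{d,k}(A)$ be the maximal sum of $A$ over a union of $k$
chains of $R_d$ in the componentwise order. Note that $L_{d,m_d}(A)$ is the sum
of $A$ over $R_d$.

\begin{lem}\label{lem.rsk}
Let $(E_x)_{x\in\lambda}$ be independent standard exponential variables and let
$A(x)=E_x/h(x)$. One can realise $Y$ in such a way that, for all $d$ and $k$,
the last $k$ values of $Y$ on the diagonal of content $d$ add up to
$L_{d,k}(A)$.
\end{lem}

\begin{proof}
We use the Robinson--Schensted--Knuth correspondence for Ferrers shapes and
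Greene's theorem \cite[Theorems~7 and~8]{Kr}, reading the partitions along the
border as diagonals. They give a bijection between the arrays $A$ of
nonnegative integers and the reverse plane partitions $\pi$ of shape $\lambda$,
under which the last $k$ entries of $\pi$ of content $d$ add up to
$L_{d,k}(A)$. In particular $\sum_x\pi(x)=\sum_xh(x)A(x)$.

Give $\pi$ a probability proportional to $\exp(-\varepsilon\sum_x\pi(x))$. Then
the $A(x)$ are independent geometric variables with ratios
$e^{-\varepsilon h(x)}$, so $\varepsilon A$ converges in law to $(E_x/h(x))_x$
as $\varepsilon\to0$. The density of $Y$ is proportional to
$\exp(-\sum_xY(x))$ on the cone of increasing maps $\lambda\to[0,\infty)$, so
$\varepsilon\pi$ converges in law to $Y$. The functions $L_{d,k}$ are
continuous and homogeneous, and the claim follows.
\end{proof}

\begin{prop}\label{prop.subg}
If $W\in\SYT(\lambda)$ is uniform, then for all $\theta\in\R$
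\[
\E\exp\big(\theta(\Phi(W)-\E\Phi(W))\big)\le\exp(2\theta^2nD^2).
\]
\end{prop}

\begin{proof}
The heights on the diagonal of content $d$ are $|d|,|d|+2,\dots,h'(e_d)$. By
Lemma~\ref{lem.rsk},
\[
\Psi=\sum_d\Big(|d|\,L_{d,m_d}(A)+2\sum_{k=1}^{m_d-1}L_{d,k}(A)\Big).
\]
The coefficients in the $d$-th summand add up to $h'(e_d)\le D$. Each $L_{d,k}$
is $1$-Lipschitz in $A(x)=E_x/h(x)$, and only $h(x)$ of the summands depend on
$A(x)$. Thus $\Psi$ is $D$-Lipschitz in each $E_x$.

Reveal the variables $E_x$ one at a time. Given the past, each martingale
difference of $\Psi$ has the form $g(E)-\E g(E)$, where $E$ is standard
exponential and $g$ is $D$-Lipschitz. Let $E'$ be an independent copy of $E$.
If $\theta^2D^2\le1/2$, then Jensen's inequality and symmetry give
\[
\E e^{\theta(g(E)-\E g(E))}\le\E\cosh\big(\theta D(E-E')\big)
=\frac1{1-\theta^2D^2}\le e^{2\theta^2D^2}.
\]
For such $\theta$ the claimed bound therefore holds for $\Psi$, and by Jensen's
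inequality it holds for $\Phi(W)=\E[\Psi\mid W]$. For all other $\theta$ it
follows from $0\le\Phi\le nD$.
\end{proof}

\begin{thm}[Concentration]\label{thm.conc}
Let $\lambda$ be a partition of $n\ge2$, let $T\in\T(\lambda)$ be uniform and
let $s\ge0$.
\begin{enumerate}
\item Let $U$ be a fixed order with uniform output, or let $U$ be drawn
uniformly from $\SYT(\lambda)$ and independently of $T$. Then
\[
\PP\big(|r_U(T)-C(\lambda)|\ge sD\sqrt n\big)\le4e^{-2s^2/25}.
\]
\item The average of $C(U)$ over $\SYT(\lambda)$ is $C(\lambda)$, and the
proportion of orders with $|C(U)-C(\lambda)|\ge sD\sqrt n$ is at most
$2e^{-s^2/8}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fischer \cite{F} proved that $z_U(W)=z_W(U)$ for all $U,W\in\SYT(\lambda)$.
Hence $\sum_Uz_U(W)=n!$, and $W=\varphi_U(T)$ is uniform in both situations of
(1). By Proposition~\ref{prop.subg} and Markov's inequality, $\Phi(W)$ deviates
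from its mean $C(\lambda)+S(\lambda)$ by $sD\sqrt n$ or more with probability
at most $2e^{-s^2/8}$. Use this bound with $4s/5$, and \eqref{eq.azuma} with
$s/5$, to obtain (1).

For random $U$, identity \eqref{eq.mean} reads
$C(U)-C(\lambda)=\E[\Phi(W)-\E\Phi(W)\mid U]$. This variable has mean zero, and
by Jensen's inequality it obeys the bound of Proposition~\ref{prop.subg}. This
proves (2).
\end{proof}

\section{The shape of the small entries}\label{sec.shape}

In this section we prove that the boundary of $\lambda(t)$ lies at expected
distance $O(\log^2n)$ from a deterministic curve. We begin with the description
of this curve.

A \textbf{profile} is a $1$-Lipschitz function $\omega:\R\to\R$ with
$\omega(u)=|u|$ for large $|u|$. Its \textbf{area} is
$|\omega|=\frac12\int(\omega(u)-|u|)\,du$. The profile $\omega_\mu$ of a
partition $\mu$ is linear between consecutive integers, and at an integer $d$
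it equals $|d|$ plus twice the number of cells of content $d$. Its area is
$|\mu|$. For $z$ in the upper half-plane $\HH$ let
\begin{equation}\label{eq.F}
F_\omega(z)=z\exp\Big(-\frac12\int\frac{\omega(u)-|u|}{(z-u)^2}\,du\Big).
\end{equation}
The exponent is the derivative of the Cauchy transform of
$\frac12(\omega(u)-|u|)$, so Stieltjes inversion gives
\begin{equation}\label{eq.inv}
\omega(u)-|u|=\frac2\pi\int_0^\infty\log\Big|\frac{F_\omega(u+iy)}{u+iy}\Big|\,dy.
\end{equation}

We need two results of Kerov \cite{Ke93,Ke00}. First, $\omega\mapsto F_\omega$
is a bijection from the profiles to the functions
\begin{equation}\label{eq.tau}
F(z)=z-G_\tau(z),\qquad G_\tau(z)=\int\frac{\tau(dv)}{z-v},
\end{equation}
where $\tau$ is a finite nonnegative measure on $\R$ with compact support. The
mass of $\tau$ is $|\omega|$. Secondly, for a partition $\mu$ the function
$F_\mu=F_{\omega_\mu}$ is
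\begin{equation}\label{eq.kerov}
F_\mu(z)=z\prod_{x\in\mu}\Big(1-\frac1{(z-c(x))^2}\Big)
=z-\sum_{x\text{ corner of }\mu}\frac{w_x}{z-c(x)},\qquad
w_x=|\mu|\frac{f_{\mu\setminus x}}{f_\mu}.
\end{equation}
From \eqref{eq.tau} we read off, for $y=\Im z$,
\begin{equation}\label{eq.pick}
|F'(z)|\le1+\int\frac{\tau(dv)}{|z-v|^2}=\frac{\Im F(z)}y,\qquad
|F(z)-z|\le\frac{|\omega|}y.
\end{equation}

\begin{defn}[Compression]\label{def.comp}
Let $\omega$ be a profile and $0<t\le1$. The \textbf{compression} $\omega_t$ is
the profile determined by
\begin{equation}\label{eq.comp}
F_{\omega_t}(\zeta)=tF_\omega(z)\qquad\text{whenever }z\in\HH\text{ and }
\zeta=z-(1-t)F_\omega(z)\in\HH.
\end{equation}
\end{defn}

This is the free compression that appears in \cite{Bi98}. To see that it is
well defined, write the relation between $\zeta$ and $z$ as
$\zeta/t=z+\frac{1-t}tG_\tau(z)$. This is the subordination equation for free
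convolution with a semicircle law. By \cite{Bi97} it has exactly one solution
$z\in\HH$ for each $\zeta\in\HH$, and $G_\tau(z)=G_{\tilde\tau}(\zeta/t)$ for a
compactly supported measure $\tilde\tau$ of the same mass as $\tau$. Hence
$tF_\omega(z)=\zeta-G_{\tilde\tau}(\zeta/t)$ has the form \eqref{eq.tau}, and
$|\omega_t|=t|\omega|$. It is immediate from \eqref{eq.comp} that
$(\omega_t)_{t'}=\omega_{tt'}$, and that compression commutes with the
dilations $\omega\mapsto b\,\omega(\cdot/b)$.

For the rest of the section let $\omega=\omega_\lambda$, $F_t=F_{\omega_t}$ and
$L=20\log n$. For a function $F$ as in \eqref{eq.tau} we put
\[
q_F(z)=\Im z\cdot\sin\arg F(z).
\]

\begin{prop}[Local law]\label{prop.local}
Let $1/n\le t\le1$, and let $\zeta\in\HH$ satisfy $q_{F_t}(\zeta)\ge10L$. Then
\[
\PP\bigg(\Big|\frac{F_{\lambda(t)}(\zeta)}{F_t(\zeta)}-1\Big|\ge\frac L{\Im\zeta}\bigg)
\le n^{-7}.
\]
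\end{prop}

\begin{proof}
Consider $\mu_s=\lambda(e^{-s})$ for $0\le s\le s_*=\log(1/t)$. The numbers
$-\log\xi_k$ are $n$ independent standard exponential variables in decreasing
order. Given the past, the restriction of $W$ to $\mu_s$ is uniform. Hence
$\mu_s$ is a Markov chain that starts at $\lambda$ and loses each corner $x$ at
the rate $w_x$ of \eqref{eq.kerov}.

Let $z$ correspond to $\zeta$ as in \eqref{eq.comp}, let
$\theta=\arg F_\lambda(z)$, and put
\begin{gather*}
p_s=e^{-s}F_\lambda(z),\qquad z_s=z-(1-e^{-s})F_\lambda(z),\\
\eta_s=\Im z_s,\qquad q_s=\eta_s\sin\theta,\qquad\kappa_s=\Im p_s/\eta_s.
\end{gather*}
Then $\dot z_s=\dot p_s=-p_s$ and $\dot\eta_s=-\kappa_s\eta_s$. At time $s_*$
we have $z_s=\zeta$ and $p_s=F_t(\zeta)$. In particular
$\eta_s\ge q_s\ge q_{s_*}\ge10L>100$. By \eqref{eq.pick} we have
$\eta_{s_*}\ge t\eta_0-n/\eta_0$, whence $\eta_0/\eta_{s_*}\le n(n+1)\le n^3$.
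Therefore
\begin{equation}\label{eq.clock}
\int_0^{s_*}\kappa_s\,ds\le3\log n,\qquad
\int_0^{s_*}\frac{\kappa_s}{q_s}\,ds=\frac1{q_{s_*}}-\frac1{q_0}\le\frac1{10L}.
\end{equation}

We follow the process $V_s=\eta_s(F_{\mu_s}(z_s)/p_s-1)$, which starts at $0$.
We omit the index $s$ and write $g=F_{\mu_s}(z_s)$, $g'=F_{\mu_s}'(z_s)$ and
$v_x=z_s-c(x)$. Between jumps,
\[
\dot V=-\kappa V-\eta g'+\eta g/p.
\]
By the product in \eqref{eq.kerov}, the loss of the corner $x$ changes $V$ by
\[
J_x=\frac{\eta g}p\cdot\frac1{v_x^2-1}.
\]
By the sum in \eqref{eq.kerov} we have $\sum_xw_xv_x^{-2}=g'-1$. As
$\eta g/p=\eta+V$, the drift of $V$ is
\begin{equation}\label{eq.drift}
\dot V+\sum_xw_xJ_x=(g'-\kappa)V+R,\qquad
R=\frac{\eta g}p\sum_x\frac{w_x}{v_x^2(v_x^2-1)}.
\end{equation}

Suppose that $|V|\le L$. Then $|g/p|\le1.1$, and
$\Im g\le\Im p+|p|L/\eta=(1+L/q)\Im p$. By \eqref{eq.pick}, both $|g'|$ and
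$\sum_xw_x|v_x|^{-2}$ are at most $(1+L/q)\kappa\le1.1\kappa$. One of the
numbers $|v_x\pm1|$ is at least $|v_x|$ and the other is at least $\eta$, so
$|v_x^2-1|\ge\eta|v_x|\ge\eta^2$. Consequently
\begin{equation}\label{eq.bounds}
\Re g'-\kappa\le\frac{\kappa L}q,\qquad|R|\le\kappa,\qquad
|J_x|\le\frac{1.1}{|v_x|}\le\frac12,\qquad\sum_xw_x|J_x|^2\le2\kappa.
\end{equation}

Let $\psi(V)=\exp\sqrt{1+|V|^2}$, viewed as a function on $\R^2$. Its gradient
is $\psi(V)V/\sqrt{1+|V|^2}$, its Hessian has norm at most $\psi(V)$, and
$\psi(V+J)\le e^{|J|}\psi(V)$. By Taylor's formula, \eqref{eq.drift} and
\eqref{eq.bounds}, the drift of $\psi(V)$ is at most
\[
\Big(\frac{\kappa L^2}q+\kappa+e^{1/2}\kappa\Big)\psi(V)
\le\kappa\Big(\frac{L^2}q+3\Big)\psi(V)
\]
as long as $|V|\le L$. Stop the process when $|V|\ge L$ for the first time, or
at time $s_*$ if this does not happen. By Gronwall's inequality and
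\eqref{eq.clock}, the expectation of $\psi$ at the stopped value is at most
$e\cdot n^9e^{L/10}$. Hence
\[
\PP(|V_{s_*}|\ge L)\le e\cdot n^9e^{-9L/10}=e\cdot n^{-9}\le n^{-7}.\qedhere
\]
\end{proof}

\begin{thm}[Rigidity]\label{thm.rigid}
Let $\lambda$ be a partition of $n\ge2$ with profile $\omega$. For
$1/n\le t\le1$ and $|u|\le n$ we have
\[
\E\,|\omega_{\lambda(t)}(u)-\omega_t(u)|=O(\log^2n).
\]
\end{thm}

\begin{proof}
Write $g=F_{\lambda(t)}$, and regard all functions as functions of $y>0$ by
evaluating them at $u+iy$. By \eqref{eq.inv} the difference in question is
$\frac2\pi\int_0^\infty\Lambda(y)\,dy$, where $\Lambda=\log|g/F_t|$.

Let $F$ be either $g$ or $F_t$. The first inequality in \eqref{eq.pick} says
that
\begin{equation}\label{eq.logder}
\Big|\frac d{dy}\log F\Big|\le\frac{\sin\arg F}y=\frac{q_F(y)}{y^2}.
\end{equation}
This bounds the derivative of $\arg F$, and shows that $q_F(y)=y\sin\arg F$ is
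nondecreasing in $y$. Moreover, \eqref{eq.pick} gives $y\le\Im F\le|F|\le y+2n$
for $y\ge1$, and $|g-F_t|\le2n/y$. Hence
\begin{equation}\label{eq.crude}
|\Lambda(y)|\le\min\{\log(1+2n),\,2n/y^2\}\qquad(y\ge1),
\end{equation}
and $q_F(y)\ge y/3$ for $y\ge n$. So there is a number $y_0$ with
$q_{F_t}(y_0)=10L$ and $10L\le y_0\le\max\{n,30L\}$. Note that $y_0=O(n)$.

For $y\ge y_0$ Proposition~\ref{prop.local} applies. Together with
\eqref{eq.crude} it gives $\E|\Lambda(y)|\le2L/y+n^{-7}\log(1+2n)$. We use this
for $y\le n$ and \eqref{eq.crude} for $y\ge n$, and find
\[
\int_{y_0}^\infty\E|\Lambda(y)|\,dy=O(\log^2n).
\]

It remains to treat $y\le y_0$. Let $Q=\max\{q_g(y_0),10L\}$. By
\eqref{eq.logder} and monotonicity we have $|y\Lambda'(y)|\le2\min\{1,Q/y\}$ in
this range. In particular $y\Lambda(y)\to0$ as $y\to0$, and integration by
parts yields
\begin{equation}\label{eq.parts}
\Big|\int_0^{y_0}\Lambda(y)\,dy\Big|\le y_0|\Lambda(y_0)|+2\int_0^{y_0}\min\{1,Q/y\}\,dy.
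\end{equation}
With probability at least $1-n^{-7}$ we have $|g/F_t-1|\le L/y_0\le1/10$ at
$y_0$. In this event $|\Lambda(y_0)|$ and $|\arg g-\arg F_t|$ are at most
$2L/y_0$, so $Q\le12L$ and the right-hand side of \eqref{eq.parts} is
$O(\log^2n)$. In the remaining event it is $O(n\log n)$ by \eqref{eq.crude}.
\end{proof}

For a positive integer $b$, let $b\lambda$ be the partition obtained by
replacing each cell of $\lambda$ by a $b\times b$ block. Its profile is
$b\,\omega(\cdot/b)$. Apply Theorem~\ref{thm.rigid} to $b\lambda$ at the point
$bu$, divide by $b$ and let $b\to\infty$. Since $(b\lambda)(t)\subseteq b\lambda$,
we obtain
\begin{equation}\label{eq.below}
\omega_t\le\omega\qquad\text{for }\omega=\omega_\lambda\text{ and }0<t\le1.
\end{equation}

\section{The asymptotic formula}\label{sec.main}

In this section we replace $\lambda(t)$ by its deterministic approximation in
\eqref{eq.Psi} and arrive at our main result. Long rows and columns need some
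care, because their cells have large heights.

\begin{defn}[Complexity of a profile]
For a profile $\omega$ let
\[
I(\omega)=\frac14\int_\R\big(\omega(u)^2-u^2\big)\,du,\qquad
\CC(\omega)=\int_0^1\frac{t\,I(\omega)-I(\omega_t)}{1-t}\,dt.
\]
\end{defn}

Both functionals are multiplied by $b^3$ under dilation by $b$. In the plane of
the profile a cell $x$ is a square of area $2$ with centre $(c(x),h'(x)+1)$.
Hence $I(\omega_\mu)=S(\mu)+|\mu|$ for every partition $\mu$.

\begin{thm}[Asymptotic Complexity Theorem]\label{thm.main}
Let $\lambda$ be a partition of $n\ge2$, and let $U\in\SYT(\lambda)$ have
uniform output. Then
\[
C(U)=C(\lambda)=\CC(\omega_\lambda)+O(n\log^3n).
\]
In particular $\CC(\omega_\lambda)/C(\lambda)=1+O(n^{-1/2}\log^3n)$. The
implied constants are absolute.
\end{thm}

\begin{proof}
Let $\omega=\omega_\lambda$, and consider the functions
\[
\sigma(u)=\tfrac12(\omega(u)-|u|),\qquad N_t=\tfrac12(\omega-\omega_{\lambda(t)}),\qquad
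\nu_t=\tfrac12(\omega-\omega_t).
\]
By \eqref{eq.below} both $N_t$ and $\nu_t$ lie between $0$ and $\sigma$, and
$\E\int N_t=\int\nu_t=(1-t)n$. The support of $\sigma$ is contained in
$[-D-1,D+1]\subseteq[-n,n]$. Define
\begin{align*}
A(\lambda)&=\E\int_0^1\!\!\int_\R\omega N_t\,\frac{du\,dt}{1-t},&
B(\lambda)&=\E\int_0^1\!\!\int_\R N_t^2\,\frac{du\,dt}{1-t},
\end{align*}
and define $\mathcal A(\lambda)$ and $\mathcal B(\lambda)$ in the same way with
$\nu_t$ in place of $N_t$. We have
$I(\omega)-I(\omega_t)=\int(\omega\nu_t-\nu_t^2)$, and likewise for $N_t$. By
\eqref{eq.Psi} and $\E|\lambda(t)|=tn$ it follows that
\begin{equation}\label{eq.split}
C(\lambda)=A(\lambda)-B(\lambda)-I(\omega),\qquad
\CC(\omega)=\mathcal A(\lambda)-\mathcal B(\lambda)-I(\omega).
\end{equation}

For every bounded function $\chi\ge0$ that vanishes outside the support of
$\sigma$ we have
\begin{equation}\label{eq.weight}
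\int_0^1\!\!\int_\R\chi\,\E|N_t-\nu_t|\,\frac{du\,dt}{1-t}
=O\big(\|\chi\|_1\log^3n+\|\chi\|_\infty\big).
\end{equation}
Indeed, Theorem~\ref{thm.rigid} covers $1/n\le t\le1-1/n$, and for the other
values of $t$ we use $\int\E|N_t-\nu_t|\,du\le2(1-t)n$. As
$|N_t^2-\nu_t^2|\le2\sigma|N_t-\nu_t|$, the choice $\chi=2\sigma$ gives
\begin{equation}\label{eq.B}
B(\lambda)-\mathcal B(\lambda)=O(n\log^3n).
\end{equation}

Taking for $\chi$ the restriction of $\omega$ to the support of $\sigma$, we
only get $A(\lambda)-\mathcal A(\lambda)=O(D^2\log^3n)$. This is too weak if
$D$ is large, so we apply it to $b\lambda$ instead. Since
$\mathcal A(b\lambda)=b^3\mathcal A(\lambda)$, it shows that
\begin{equation}\label{eq.Alim}
\mathcal A(\lambda)=\lim_{b\to\infty}b^{-3}A(b\lambda).
\end{equation}

Now we compute $A(\lambda)$ directly. The function $N_t$ is linear between
integers, so $\int\omega N_t\,du=\sum_dN_t(d)(\omega(d)+O(1))$. Here $N_t(d)$
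counts the cells of content $d$ with $P(x)>t$. By Lemma~\ref{lem.rsk},
\[
\E\int_0^1N_t(d)\,\frac{dt}{1-t}=\E\sum_{c(x)=d}Y(x)=\sum_{x\in R_d}\frac1{h(x)}.
\]
For $x=(i,j)$ let $\bar\omega(x)$ be the mean value of $\omega$ on the interval
$[j-\lambda'_j-\frac12,\lambda_i-i+\frac12]$, which has length $h(x)$. By
\eqref{eq.rim} we obtain
\begin{equation}\label{eq.A}
A(\lambda)=\sum_{x\in\lambda}\bar\omega(x)+O(n).
\end{equation}

Let $x'$ be a cell of $b\lambda$ in the block that replaces $x$. After division
by $b$, the endpoints of the interval of $x'$ are within $\frac12$ of those of
the interval of $x$. As $\omega$ is $1$-Lipschitz, the mean value attached to
$x'$ is $b(\bar\omega(x)+O(1))$. Thus \eqref{eq.A} for $b\lambda$ gives
$b^{-3}A(b\lambda)=\sum_{x\in\lambda}\bar\omega(x)+O(n)$. With \eqref{eq.Alim}
and \eqref{eq.A} we conclude that $A(\lambda)-\mathcal A(\lambda)=O(n)$. The
theorem now follows from \eqref{eq.split}, \eqref{eq.B} and \eqref{eq.size}.
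\end{proof}

\begin{cor}[Typical running time]\label{cor.typ}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for all
large $n$ and all partitions $\lambda$ of $n$. All orders with uniform output,
and all but a proportion $e^{-c\sqrt n}$ of the orders $U\in\SYT(\lambda)$,
satisfy
\[
\PP\big(|r_U(T)-\CC(\omega_\lambda)|>\varepsilon\,\CC(\omega_\lambda)\big)\le e^{-c\sqrt n}.
\]
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm.main} with Theorem~\ref{thm.conc}(1) for
$s=\varepsilon n^{1/4}/30$, using \eqref{eq.size}. For a random order, apply
Markov's inequality to the conditional probability given $U$.
\end{proof}

\begin{cor}[Balanced shapes]\label{cor.bal}
Consider a sequence of partitions $\lambda$ and of scaling factors
$N\to\infty$. Suppose that the profiles $\omega^N=\omega_\lambda(N\,\cdot)/N$
agree with $|u|$ outside a fixed bounded interval and converge uniformly to
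$\omega$. Then $C(\lambda)/N^3\to\CC(\omega)$.
\end{cor}

\begin{proof}
Since $|\lambda|/N^2$ is bounded, Theorem~\ref{thm.main} reduces the claim to
$\CC(\omega^N)\to\CC(\omega)$. Fix $t$. By \eqref{eq.below} and the
Arzel\`a--Ascoli theorem, every subsequence of $(\omega^N_t)$ has a uniformly
convergent subsequence. By \eqref{eq.F} the associated functions $F$ converge
locally uniformly on $\HH$. So \eqref{eq.comp} passes to the limit, which must
be $\omega_t$. Hence $I(\omega^N_t)\to I(\omega_t)$. The quantities
$(I(\omega^N)-I(\omega^N_t))/(1-t)$ are uniformly bounded, because
$\omega^N-\omega^N_t$ is nonnegative with integral $2(1-t)|\omega^N|$.
Dominated convergence finishes the proof.
\end{proof}

\section{Squares and staircases}\label{sec.ex}

In this section we evaluate $\CC$ for two profiles and thereby refute
Conjecture~\ref{conj}.

Let $\omega$ be the profile of a single cell, so that $F_\omega(z)=z-1/z$. Put
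$k=1-2t$ and $\rho=\sqrt{1-k^2}$. Solving the quadratic equation in
\eqref{eq.comp} gives
\[
F_{\omega_t}(\zeta)=\frac{k\zeta+\sqrt{\zeta^2-\rho^2}}{1+k}\qquad(0<t<1).
\]
By \eqref{eq.F} we have $\omega_t'(u)=1-\frac2\pi\arg F_{\omega_t}(u+i0)$
almost everywhere. Thus for $|u|\ge\rho$ the value $\omega_t(u)$ is $|u|$ if
$t\le\frac12$, and $\omega(u)$ if $t\ge\frac12$. For $|u|<\rho$ and
$v=\sqrt{\rho^2-u^2}$ we find
\begin{equation}\label{eq.square}
\omega_t'(u)=\frac2\pi\arctan\frac{ku}v,\qquad
\omega_t(u)=u\,\omega_t'(u)+\frac2\pi\arccot\frac kv,\qquad
\partial_t\omega_t(u)=\frac{4v}{\pi\rho^2},
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. These are the level curves of Pittel
and Romik \cite{PR}. The curve $\omega_{1/2}(u)=\max\{1,|u|\}$ is the limit
profile of the staircases, in accordance with \cite{AHRV}.

\begin{lem}\label{lem.second}
Let $I(t)=I(\omega_t)$ and $I(0)=0$. For $0<t<1$ we have
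$I''(t)=\dfrac{16\,\beta(\rho)}{3\pi^2\rho}$, where
\[
\beta(\rho)=2+(1-\rho^2)\int_0^1\frac{1-y^2}{1-\rho^2y^2}\,dy=\sum_{j\ge0}\beta_j\rho^{2j},
\qquad\beta_j=\frac{-8}{(2j-1)(2j+1)(2j+3)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq.square} and the substitution $u=\rho y$,
\[
I'(t)=\frac12\int\omega_t\,\partial_t\omega_t\,du
=\frac2\pi\int_{-1}^1\omega_t(\rho y)\sqrt{1-y^2}\,dy.
\]
We differentiate again, using $d\rho/dt=2k/\rho$, and get
\[
I''(t)=\frac8{\pi^2\rho}\int_{-1}^1
\Big(1-y^2+ky\sqrt{1-y^2}\,\arctan\frac{ky}{\sqrt{1-y^2}}\Big)\,dy.
\]
Integration by parts turns the integral of the last term into
$\frac{k^2}3\int_{-1}^1\frac{1-y^2}{1-\rho^2y^2}\,dy$. This gives the first
expression for $\beta$. The second follows by expanding $(1-\rho^2y^2)^{-1}$.
\end{proof}

\begin{thm}[Counterexamples]\label{thm.counter}
Let $\Cat=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$. As $N\to\infty$, the ratio
$C(\lambda)/C_{\max}(\lambda)$ tends to
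\begin{align*}
\frac{1-4\log2}3+\frac{12\Cat-2}{3\pi}&=0.3631\ldots&&\text{for the $N\times N$ square},\\
\frac{2+7\zeta(3)}{\pi^2}-\frac12&=0.5551\ldots&&\text{for the staircase }(N,N-1,\dots,1).
\end{align*}
Hence Conjecture~\ref{conj} is false.
\end{thm}

\begin{proof}
In both shapes all corners have height $D$. If the entries of $T$ increase in
the order in which the cells are visited, then every drop ends in a corner.
Hence $C_{\max}(\lambda)=nD-S(\lambda)$. This equals $N^3-N^2$ for the square
and $(N^3-N)/6$ for the staircase. By Corollary~\ref{cor.bal} the two limits
are $\CC(\omega)$ and $6\,\CC(\omega_{1/2})$.

We insert $tI(1)-I(t)=\int_0^1(\min\{s,t\}-st)I''(s)\,ds$ into the definition
of $\CC$. We do the same for $t\mapsto I(t/2)$, recalling that
$(\omega_{1/2})_t=\omega_{t/2}$. The result is
\begin{equation}\label{eq.green}
\begin{split}
\CC(\omega)&=\int_0^1I''(t)\,(1-t)\log\frac1{1-t}\,dt,\\
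\CC(\omega_{1/2})&=\frac14\int_0^1I''(t/2)\,(1-t)\log\frac1{1-t}\,dt.
\end{split}
\end{equation}
As $\sum_j|\beta_j|<\infty$, the series in Lemma~\ref{lem.second} may be
integrated term by term.

We start with the square. Let $\alpha_j=4^{-j}\binom{2j}j$. We have
$\rho^2=4t(1-t)$, and differentiation of the beta integral with respect to a
parameter gives
\[
\int_0^1\rho^{2j-1}(1-t)\log\frac1{1-t}\,dt
=\frac\pi4\,\alpha_j\Big(\log2-\int_0^1\frac{y^{2j+1}}{1+y}\,dy\Big).
\]
From $\beta_j=-\frac1{2j-1}+\frac2{2j+1}-\frac1{2j+3}$ and
$\sum_j\alpha_jy^{2j}=(1-y^2)^{-1/2}$ we obtain
\[
\gamma(y)=\sum_{j\ge0}\alpha_j\beta_jy^{2j+1}
=y\sqrt{1-y^2}+2\arcsin y-\frac{\arcsin y-y\sqrt{1-y^2}}{2y^2}.
\]
In particular $\gamma(1)=3\pi/4$. We use the classical integrals
\[
\int_0^1\frac{\arcsin y}y\,dy=\frac\pi2\log2,\qquad
\int_0^1\frac{\arcsin y}{1+y}\,dy=\pi\log2-2\Cat,
\]
and partial fractions for the third term of $\gamma$. They give
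\[
\int_0^1\frac{\gamma(y)}{1+y}\,dy
=\Big(1-\frac\pi4\Big)+2(\pi\log2-2\Cat)-\Big(\frac12+\frac\pi4\log2-\Cat\Big).
\]
Therefore
\[
\CC(\omega)=\frac4{3\pi}\Big(\gamma(1)\log2-\int_0^1\frac{\gamma(y)}{1+y}\,dy\Big)
=\frac{1-4\log2}3+\frac{12\Cat-2}{3\pi}.
\]

We turn to the staircase. At time $t/2$ we have $k=1-t$, and we take $\rho$ as
the variable of integration in \eqref{eq.green}. With
$o_j=1+\frac13+\dots+\frac1{2j+1}$ this yields
\begin{align*}
\CC(\omega_{1/2})&=\frac2{3\pi^2}\int_0^1\beta(\rho)\log\frac1{1-\rho^2}\,d\rho
=\frac4{3\pi^2}\sum_{j\ge0}\beta_j\,\frac{o_j-\log2}{2j+1}\\
&=\frac8{3\pi^2}\sum_{j\ge0}(o_j-\log2)\Big(\frac1{(2j+1)^2}-\frac1{(2j-1)(2j+3)}\Big).
\end{align*}
The Euler sum $\sum_jo_j(2j+1)^{-2}=\frac7{16}\zeta(3)+\frac{\pi^2}8\log2$ is
well known; see for instance \cite{Ho}. Telescoping and summation by parts give
\[
\sum_{j\ge0}\frac1{(2j-1)(2j+3)}=0,\qquad
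\sum_{j\ge0}\frac{o_j}{(2j-1)(2j+3)}=\frac{\pi^2}{32}-\frac18.
\]
Hence
$6\,\CC(\omega_{1/2})=\frac{16}{\pi^2}\big(\frac7{16}\zeta(3)-\frac{\pi^2}{32}+\frac18\big)$,
as claimed.
\end{proof}

\begin{rem}
The failure of the conjecture can be seen without the closed forms. By
Lemma~\ref{lem.second} we have
$\frac83-\frac23\rho^2\le\beta(\rho)\le\frac83$. Inserted in \eqref{eq.green},
these bounds give $\CC(\omega)<0.44$ and $6\,\CC(\omega_{1/2})>0.54$.
\end{rem}

\section{Remarks}\label{sec.rem}

Theorem~\ref{thm.conc} extends the Complexity Theorem of \cite{NS} from
averages to individual inputs, and from orders with equal output distributions
to most orders. Both extensions are approximate. The following examples, which
are found by direct enumeration, show that neither has an exact analogue.

\begin{ex}[The distribution of the running time]
For $\lambda=(3,2)$ the polynomial $\sum_Tq^{r_U(T)}$ is
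$(1+q)(5+18q+23q^2+14q^3)$ for the column-wise order and
$(1+q)(5+17q+25q^2+13q^3)$ for the row-wise order. The means agree, but the
variances do not.
\end{ex}

\begin{ex}[The complexity depends on the order]
Let $\lambda=(4,3)$, and let $U$ have the rows $(1,2,5,6)$ and $(3,4,7)$. Then
$z_U(W)=348$ for the three tableaux whose first row begins with $1,2,4$, and
$z_U(W)=378$ for the two whose first row begins with $1,2,5$. The other nine
have $z_U(W)=360$. By \eqref{eq.mean} we get $C(U)=4049/840$, whereas
$C(\lambda)=4048/840$.
\end{ex}

For the exceptional orders in Theorem~\ref{thm.conc} we have only proved
$C(U)\le2C(\lambda)$. We do not know whether such orders can change the leading
term.

\begin{ques}
Does $C(U)/C(\lambda)$ tend to $1$ as $n\to\infty$, uniformly over all
partitions $\lambda$ of $n$ and all $U\in\SYT(\lambda)$?
\end{ques}

\end{document}
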